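\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\newcommand{\mN}{\mathcal{N}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
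\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\btheta}{\boldsymbol{\theta}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\bomega}{\boldsymbol{\omega}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\tr}{^{\intercal}}
\newcommand{\CRU}{\mathcal{CRU}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator*{\argmax}{arg\,max}

\begin{document}

\title{\textsc{When Do Markets Work for Every Endowment? Free Riders and Efficiency in Multiplex Networks}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Zenou and Zhou (2026) show that an interior equilibrium of an exchange economy with multiplex network externalities is Pareto efficient if and only if the centrality vectors of the layers are parallel. We remove the restrictions to interior equilibria and small spillovers. Parallel centralities are then no longer enough. The First Welfare Theorem holds for all endowments and preferences if and only if, in addition, every layer with positive spillovers is anonymous: each consumer attaches a single weight, less than one, to the consumption of all others. We obtain a matching result for the Second Welfare Theorem. We then determine, for every multiplex network, the exact worst case of Debreu's coefficient of resource utilization over all economies built on that network and all their equilibria. Regular networks can attain the lowest value compatible with their degree. For Cobb--Douglas preferences we find the optimal bound in terms of the largest total spillover $\kappa<1$; it equals $1-\kappa^2/8+O(\kappa^3)$.
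\end{abstract}

\section{Introduction}

A person who benefits from her neighbors' purchases of a good may buy none of it herself. Such free riding is the typical behavior associated with local public goods, and even weak spillovers produce it when incomes are unequal enough. A welfare theorem that is meant to apply to every distribution of wealth therefore has to cover corner equilibria.

\citet{LZZ}, henceforth LZZ, study an exchange economy in which each good has its own network of consumption externalities. Their main result (Theorem~2) says that both welfare theorems hold at \emph{interior} allocations exactly when the Katz--Bonacich centrality vectors of all layers are parallel. Regular networks and identical layers are the leading examples. To guarantee interiority they bound each bilateral spillover by the smallest endowment share divided by $n+1$, where $n$ is the number of consumers. This bound is below $1/n^2$ and tends to zero as inequality grows. Their formula for the efficiency loss (Proposition~2) also requires an interior equilibrium and small spillovers, and it is expressed in equilibrium quantities.

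This paper drops both restrictions. Our first main result, Theorem~\ref{thm.welfare}, identifies the multiplex networks on which \emph{every} equilibrium is efficient. Centralities must be parallel, and every layer with positive spillovers must be \emph{anonymous}, meaning that a consumer cares only about the total bought by others and values it less than her own purchases. These conditions give both welfare theorems for all smooth, monotone, convex preferences. They are already necessary for the First Welfare Theorem under Cobb--Douglas preferences. If at least one good is private or conspicuous, they are necessary for each of the two theorems at every fixed Cobb--Douglas profile, including the baseline model of LZZ. Among nonempty undirected unweighted networks, only the complete one is anonymous. For local public goods, therefore, the efficiency of regular networks does not survive free riding.

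The remaining case of the baseline model, in which tastes are common and all goods are local public goods, is different. With identical undirected layers, efficiency depends on the lowest eigenvalue of the network. With directed layers, deciding whether the First Welfare Theorem holds is coNP-hard (Proposition~\ref{prop.identical}), so no comparably simple criterion can be expected.

Our second main result measures how badly markets can do. Theorem~\ref{thm.guarantee} attaches to each multiplex network a number $\Gamma$, the threshold at which an explicit system of linear inequalities ceases to be solvable. This number is the exact infimum of the coefficient of resource utilization over all preferences, endowments and equilibria, when each layer may carry any number of goods. Without positive spillovers, $-\ln\Gamma$ is the radius of the smallest ball that contains the centrality vectors in Hilbert's projective metric. With a private layer and a sparse $d$-regular layer of intensity $\phi>0$, we find $\Gamma=1/(1+\phi d)$, which is the lowest value possible at that degree. If each layer must carry exactly one good, $\Gamma$ remains a lower bound, but the exact worst case is NP-hard to compute (Proposition~\ref{prop.hard}). Finally, Theorem~\ref{thm.cd} shows that Cobb--Douglas preferences make the loss second order in the spillovers, and gives the best possible bound.

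\paragraph*{Related literature}
The model, the centrality parallel condition, and the use in this setting of the coefficient of \citet{Debreu} are due to LZZ, who build on \citet{GG}. Their Online Appendix treats nonlinear externalities at interior equilibria. It also computes corner equilibria in two-consumer examples, where a consumer has only one neighbor and the obstruction found here cannot arise. We keep externalities linear. \citet{CT} study existence and computation in markets with social influence. Conditions on preferences under which externalities leave welfare theorems intact appear in \citet{Parks}, \citet{AD} and \citet{DHKRS}.

Corner solutions are central to public-good games on networks \citep{BK}. In those games uniqueness is governed by the lowest eigenvalue \citep{BKD} and, for directed networks, by the signs of principal minors \citep{NL}. We borrow the complementarity formulation used in that literature, and find that the same conditions govern efficiency in a market with identical layers.

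Our quantitative results are price-of-anarchy bounds. Certifying such a bound by linear inequalities, and reading a worst case off the dual, follows the approach of \citet{Roughgarden}, \citet{NR} and \citet{Bilo}. That linear utilities are the worst case is familiar from \citet{JT}. The constant in Theorem~\ref{thm.cd} comes from the reverse arithmetic--geometric mean inequality of \citet{Specht}.

\section{Motivating examples}\label{sec.examples}

There are four consumers and two goods. Good 1 is private and good 2 is a local public good. Consumer $i$ has utility $\frac12\ln x_i^1+\frac12\ln q_i^2$, where $q_i^2$ is her own consumption of good 2 plus one quarter of that of each neighbor.

\paragraph*{Example I (a ring)}
Place the consumers on the cycle $1,2,3,4$. Both layers are regular, so every interior equilibrium is efficient by the theorem of LZZ. Let the aggregate endowment be $(17,12)$, and let the consumers own the shares $\frac{9}{29},\frac{10}{29},\frac{9}{29},\frac{1}{29}$ of each good. At prices $(1,1)$ the allocation
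\[
\bx^1=(5,6,5,1),\qquad \bx^2=(4,4,4,0),\qquad\text{with}\quad \bq^2=(5,6,5,2),
\]
is an equilibrium. Consumers 1, 2 and 3 have a marginal rate of substitution of one. Consumer 4 would pay only $1/2$ for a unit of good 2, and she free rides. Now consider
\[
\by^1=(5.11,\,5.72,\,5.11,\,1.06),\qquad \by^2=(3.8,\,4.4,\,3.8,\,0).
\]
This allocation uses the same resources. It raises the products $x_i^1q_i^2$ from $(25,36,25,2)$ to $(25.039,\,36.036,\,25.039,\,2.014)$, so everyone gains.

The reason is that spillovers reaching a free rider are worth less than the market price. A unit of good 2 held by consumer 2 creates a total value of $1+\frac14(1+1)$. Held by consumer 1 or 3, it creates only $1+\frac14(1+\frac12)$.

\paragraph*{Example II (a complete network)}
Link all pairs instead. At any allocation of the 12 units of good 2 we have $q_i^2=\frac34x_i^2+3$. A free rider no longer cares who holds the good. Every consumer overstates the gain from obtaining a unit by the same factor, which the price absorbs. All equilibria are now efficient, including those at corners. Theorem~\ref{thm.welfare} shows that this indifference to the identity of the buyer is what efficiency requires in general.

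\section{Model and equilibrium analysis}\label{sec.model}

\subsection{The model}

The consumers are $\mN=\{1,\dots,n\}$, with $n\ge2$. The layers form a finite set $\mS$, with $|\mS|\ge2$. Until Section~\ref{sec.guarantee} there is one good per layer. Layer $s$ has an intensity $\phi^s\in\mathbb R$ and a nonnegative matrix $\bG^s=(g_{ij}^s)$ with zero diagonal. An allocation $\bx^s\in\mathbb R^n_+$ of good $s$ yields the effective consumptions
\[
\bq^s=\bA^s\bx^s,\qquad \bA^s:=\bI+\phi^s\bG^s .
\]
When $\bA^s$ is invertible, its \emph{centrality vector} $\bb^s$ is the solution of $(\bA^s)\tr\bb^s=\one$; LZZ write $\widetilde{\bb}^s$. Centralities are \emph{parallel} if the vectors $\bb^s$ are positive multiples of one another. We write $\gg$ for strict inequality in every coordinate, $\odot$ for the entrywise product, $\be_i$ for a unit vector, $\one_T$ for the indicator of a set $T$, and $\Delta$ for the unit simplex in $\mathbb R^n$.

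Consumer $i$ has utility $u_i(\bx)=U_i(\bq_i)$ if $\bq_i=(q_i^s)_s\gg\zero$, and $-\infty$ otherwise. Preferences are always \emph{standard}: each $U_i$ is continuously differentiable and quasi-concave on the open orthant, with positive partial derivatives $\partial_sU_i$. They are \emph{Cobb--Douglas} if $U_i=\sum_s\alpha_i^s\ln q_i^s$, with $\alpha_i^s>0$ and $\sum_s\alpha_i^s=1$. The \emph{baseline model} of LZZ has common weights $\alpha_i^s=\alpha^s$.

Endowments $\bomega_i$ are nonnegative, with totals $\bar\omega^s>0$. They are \emph{positive} if $\bomega_i\gg\zero$ for all $i$. An allocation is \emph{attainable} if $\one\tr\bx^s=\bar\omega^s$ for all $s$, and \emph{viable} if $\bq^s\gg\zero$ for all $s$.

\begin{definition}
An equilibrium consists of a viable attainable allocation $\bx$ and prices $\bp\gg\zero$ such that each $\bx_i$ maximizes $u_i(\cdot,\bx_{-i})$ over the nonnegative bundles costing at most $\bp\cdot\bomega_i$. A viable attainable allocation is efficient if no attainable allocation Pareto dominates it.
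\end{definition}

We call $s$ a \emph{public-good layer} if $\phi^s\bG^s$ has a positive entry, and a \emph{comparison layer} otherwise. A private good thus belongs to a comparison layer. We maintain one assumption, in which $\rho$ is the spectral radius.

\begin{assumption}\label{ass}
In every comparison layer, $|\phi^s|\rho(\bG^s)<1$.
\end{assumption}

This costs no generality. Viability requires $\bx^s\gg|\phi^s|\bG^s\bx^s$ in such a layer, which forces the stated inequality. Under Assumption~\ref{ass}, a comparison layer has $(\bA^s)^{-1}=\sum_{k\ge0}(|\phi^s|\bG^s)^k\ge\bI$, and so $\bb^s\ge\one$.

\subsection{Equilibrium analysis}

A change of variables lets us treat the two kinds of layer together. Put
\[
(\bB^s,\bz^s):=
\begin{cases}
(\bA^s,\ \bx^s)&\text{in a public-good layer},\\
(\diag(\bb^s)^{-1},\ \bb^s\odot\bq^s)&\text{in a comparison layer}.
\end{cases}
\]
Then $\bB^s$ is nonnegative with a positive diagonal, and
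\[
\bq^s=\bB^s\bz^s,\qquad \one\tr\bz^s=\one\tr\bx^s .
\]
Viable allocations correspond one-to-one to families $\bz^s\ge\zero$ with $\bB^s\bz^s\gg\zero$, so we may specify an allocation by either $\bx$ or $\bz$. For a viable allocation, $\bx^s$ and $\bz^s$ have the same support $T^s$, the set of \emph{buyers} of good $s$. In a comparison layer $T^s=\mN$. In both kinds of layer, $(\bB^s)\tr\bb^s=\one$ whenever $\bb^s$ is defined.

\begin{lemma}[Equilibria]\label{lem.eq}
A viable attainable allocation $\bx$ and prices $\bp\gg\zero$ form an equilibrium if and only if $\bp\cdot\bx_i=\bp\cdot\bomega_i$ for all $i$ and there are $\lambda_i>0$ such that
\begin{equation}\label{eq.m}
m_i^s:=\frac{\partial_sU_i(\bq_i)}{\lambda_ip^s}\le1,\qquad\text{with equality for }i\in T^s .
\end{equation}
If \eqref{eq.m} holds and everyone buys some good, then $(\bx,\bp)$ is an equilibrium for some positive endowments.
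\end{lemma}

The number $m_i^s$ is consumer $i$'s willingness to pay for good $s$ as a fraction of its price. On the planner's side, suppose that effective consumption in layer $s$ is valued at $\bv\ge\zero$. The best recipients of the good are then
\[
Q^s(\bv):=\argmax_{k\in\mN}\ \sum_{j}B^s_{jk}v_j .
\]

\begin{lemma}[Efficient allocations]\label{lem.eff}
Let $\bx$ be viable and attainable, and consider the condition
\begin{equation}\label{eq.planner}
T^s\subseteq Q^s(\bv^s)\ \text{ for all }s,\qquad\text{where } v_i^s:=\theta_i\,\partial_sU_i(\bq_i).
\end{equation}
If \eqref{eq.planner} holds for some $\btheta\gg\zero$, then $\bx$ is efficient. If $\bx$ is efficient, then \eqref{eq.planner} holds for some $\btheta\in\Delta$.
\end{lemma}

\section{Welfare properties of equilibrium}

\subsection{Network conditions for efficiency}

We begin with a test for a given equilibrium. It needs only one good that everybody buys.

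\begin{proposition}[Efficiency with free riders]\label{prop.test}
Consider an equilibrium in which $T^t=\mN$ for some layer $t$ with $\bA^t$ invertible. It is efficient if and only if $\bb^t\gg\zero$ and $T^s\subseteq Q^s(\bb^t\odot\bmm^s)$ for all $s$.
\end{proposition}

At an interior equilibrium $\bmm^s=\one$, and the inclusion says that $(\bB^s)\tr\bb^t$ is a constant vector. This is the condition of LZZ. At a corner, the links into each free rider are discounted by her willingness to pay. For the test to be passed at every endowment, this discount must affect all buyers equally.

\begin{definition}
A public-good layer $s$ is anonymous if there are numbers $a_i^s\in[0,1)$ with $\phi^sg_{ij}^s=a_i^s$ for all $j\ne i$. The multiplex is aligned if every public-good layer is anonymous and the centralities are parallel.
\end{definition}

The matrix $\bA^s$ of an anonymous layer is invertible, and $b_i^s$ is proportional to $1/(1-a_i^s)$; see Lemma~\ref{lem.form} in the Appendix.

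Fix a preference profile. We say that the \emph{First Welfare Theorem holds} if every equilibrium is efficient, for all positive endowments. The \emph{Second Welfare Theorem holds} if, for all aggregate endowments, every efficient allocation is an equilibrium allocation for some nonnegative endowments. Zero endowments are allowed here because an efficient allocation may leave a consumer with spillovers only.

\begin{theorem}[Welfare theorems]\label{thm.welfare}
Suppose that every $\bA^s$ is invertible, so that centralities are defined.
\begin{enumerate}
\item[(i)] If the multiplex is aligned, both welfare theorems hold for all standard preferences.
\item[(ii)] If it is not aligned and has a comparison layer, both welfare theorems fail for every Cobb--Douglas profile, and in particular in the baseline model.
\item[(iii)] If it is not aligned and has no comparison layer, the First Welfare Theorem fails for some Cobb--Douglas profile. If moreover $\phi^sg^s_{ij}<1$ for all $s,i,j$, the Second Welfare Theorem fails for some Cobb--Douglas profile.
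\end{enumerate}
\end{theorem}

Invertibility excludes only finitely many values of each $\phi^s$. Without positive spillovers, the condition of LZZ is thus the right one over the whole range of intensities. With positive spillovers it is far from sufficient. An undirected unweighted public-good layer is anonymous only if it is complete. So next to a private good, any other such layer violates both welfare theorems, however small $\phi^s>0$ may be.

The last proviso in part (iii) cannot be dropped. Let $n=2$, with $q_1^s=x_1^s$ and $q_2^s=x_2^s+2x_1^s$ in every layer. The multiplex is not aligned, but the only efficient allocation gives everything to consumer 1, and it is an equilibrium allocation.

Part (iii) also lets tastes differ across consumers. The next result shows that this is unavoidable. A \emph{P-matrix} is a square matrix whose principal minors are all positive.

\begin{proposition}[Identical layers and common tastes]\label{prop.identical}
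In the baseline model, let all layers be the same public-good layer, with invertible matrix $\bA=\bI+\phi\bG$ and centrality vector $\bb$.
\begin{enumerate}
\item[(i)] The First Welfare Theorem holds if $\bb\gg\zero$ and $\bA$ is a P-matrix. It fails if some $b_i\le0$ or some principal minor of $\bA$ is negative. For symmetric $\bG$, it therefore holds if and only if $\bb\gg\zero$ and $\phi\,|\lambda_{\min}(\bG)|<1$.
\item[(ii)] For general $\bG$, deciding whether it holds is coNP-hard, even with two goods.
\end{enumerate}
\end{proposition}

When $\bA$ is a P-matrix, a consumer who free rides on one good free rides on all of them. Positive income rules this out, so corners never occur. A negative minor allows different consumers to specialize in different goods, and such specialization is inefficient.

\subsection{The exact efficiency guarantee}\label{sec.guarantee}

The coefficient of resource utilization of an equilibrium allocation $\bx$ is
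\[
\CRU:=\inf\bigl\{\gamma:\ \text{some viable }\by\text{ has }\one\tr\by^s\le\gamma\bar\omega^s\text{ for all }s\text{ and }u_i(\by)\ge u_i(\bx)\text{ for all }i\bigr\}.
\]
We look for the best lower bound that depends on the network alone. Since one social relationship may carry the spillovers of several goods, an \emph{economy on the multiplex} may have any finite list of goods, each attached to one of the layers. Section~\ref{sec.model} applies unchanged, with layers repeated or omitted as needed.

Write $r^+=\max\{r,0\}$. Let $\Gamma$ be the largest $\gamma\in[0,1]$ for which some $\btheta\in\Delta$ satisfies
\begin{equation}\label{eq.LP}
\theta_i\bigl(B^s_{ii}-\gamma B^s_{ik}\bigr)\ \ge\ \sum_{j\ne i}\theta_j\bigl(\gamma B^s_{jk}-B^s_{ji}\bigr)^+
\qquad\text{for all }s\in\mS\text{ and }i\ne k .
\end{equation}
The system is solvable for small $\gamma>0$ and tightens as $\gamma$ grows, and the maximum exists by compactness. For fixed $\gamma$ it is linear in $\btheta$, so $\Gamma$ can be computed by linear programming and bisection.

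\begin{theorem}[Exact guarantee]\label{thm.guarantee}\leavevmode
\begin{enumerate}
\item[(i)] Every equilibrium of every economy on the multiplex has $\CRU\ge\Gamma$.
\item[(ii)] For each $\gamma\in(\Gamma,1]$, some economy on the multiplex with at most $n$ goods, linear $U_i$ and positive endowments has an equilibrium with $\CRU\le\gamma$. If there is no public-good layer, the economy can instead be chosen with exactly one good per layer.
\end{enumerate}
\end{theorem}

To read \eqref{eq.LP}, take one unit of a good from a buyer $i$ and give $\gamma$ units to consumer $k$. The buyer values the good at its price, and the left side is her weighted loss. Anyone else may value it anywhere between zero and its price. In the worst case the gainers value it fully and the losers not at all, which gives the right side. Thus $\Gamma$ is the largest $\gamma$ at which a single set of welfare weights makes every such move unprofitable.

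Two quantities make $\Gamma$ more concrete. The first is the largest total spillover that one consumer generates in layer $s$. The second is Hilbert's projective distance between positive vectors:
\[
\kappa^s:=|\phi^s|\max_k\sum_jg^s_{jk},\qquad
d_H(\bv,\bw):=\ln\max_{i,k}\frac{v_iw_k}{v_kw_i}.
\]

\begin{corollary}[Evaluating the guarantee]\label{cor}\leavevmode
\begin{enumerate}
\item[(i)] If $\phi^sg_{ij}^s<1$ for all $s,i,j$, then $\Gamma=1$ if and only if the multiplex is aligned.
\item[(ii)] If there is no public-good layer, then $-\ln\Gamma=\min_{\btheta\gg\zero}\max_sd_H(\btheta,\bb^s)$. With two layers this equals $\frac12d_H(\bb^1,\bb^2)$.
\item[(iii)] $\Gamma\ge\min_s\gamma^s$, where $\gamma^s=1/(1+\kappa^s)$ in a public-good layer and $\gamma^s=1-\kappa^s$ in a comparison layer.
\item[(iv)] Let there be one private layer and one public-good layer of intensity $\phi$. Suppose the latter is an undirected unweighted $d$-regular graph in which every vertex is at distance at least three from some other vertex. Then $\Gamma=1/(1+\phi d)$.
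\end{enumerate}
\end{corollary}

Take a private layer and a ring of six or more consumers with $\phi=1/4$. Every interior equilibrium is efficient, yet corner equilibria can waste a fraction of all resources arbitrarily close to one third.

Allowing several goods per layer is what makes the worst case tractable. Let $\Gamma_1\ge\Gamma$ be the infimum of $\CRU$ over all equilibria of economies with exactly one good per layer.

\begin{proposition}[One good per layer]\label{prop.hard}
Deciding whether $\Gamma_1$ is at most a given rational number is NP-hard, even with one private layer and one undirected unweighted public-good layer of intensity one.
\end{proposition}

\subsection{Cobb--Douglas preferences}

The worst cases in Theorem~\ref{thm.guarantee} use perfect substitutes. Cobb--Douglas preferences do much better. For $h>1$, Specht's ratio is
\[
\Sp(h):=\max_{0\le\tau\le1}\frac{1-\tau+\tau h}{h^\tau}=\frac{(h-1)\,h^{1/(h-1)}}{e\ln h},
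\]
and $\Sp(1):=1$.

\begin{theorem}[Optimal Cobb--Douglas bound]\label{thm.cd}
Consider any equilibrium of any Cobb--Douglas economy on the multiplex.
\begin{enumerate}
\item[(i)] If $\kappa:=\max_s\kappa^s<1$, then
\[
\CRU\ \ge\ \frac1{\Sp\bigl(1/(1-\kappa)\bigr)}\ =\ 1-\frac{\kappa^2}{8}+O(\kappa^3).
\]
For every $\kappa\in(0,1)$, no larger bound depending only on $\kappa$ is valid, even in the baseline model.
\item[(ii)] If there is no public-good layer, then $\CRU\ge1/\Sp(1/\Gamma)$, whatever the value of $\kappa$.
\end{enumerate}
\end{theorem}

These bounds do not involve the endowments, the preference weights, or the numbers of consumers and goods. For instance, $\kappa=1/2$ gives $\CRU\ge\frac{e\ln2}{2}>0.942$. On the ring above, the worst-case loss falls from one third to less than six percent. The proof handles corners by computing centralities in a network whose links into free riders are discounted.

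\section{Conclusion}

Parallel centralities align private and social incentives among consumers who buy every good. Free riders add a second requirement, that they be indifferent to who does the buying. The two requirements together characterize the multiplex networks on which markets always work. On any other network, the number $\Gamma$ gives the exact worst case.

Three limits of the analysis should be noted. Externalities are linear throughout. The results apply to whichever equilibria exist, and do not establish existence under strong negative spillovers. Finally, Theorem~\ref{thm.cd}(i) is optimal as a function of $\kappa$, but we have not determined the Cobb--Douglas worst case for each individual network.

\section*{Appendix: Proofs}

We use the following consequence of quasi-concavity:
\begin{equation}\label{eq.qc}
U_i(\bq_i')\ge U_i(\bq_i)\ \Longrightarrow\ \nabla U_i(\bq_i)\cdot(\bq_i'-\bq_i)\ge0 .
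\end{equation}
If the first inequality is strict, so is the second: apply \eqref{eq.qc} to $\bq_i'-\varepsilon\one$ for small $\varepsilon>0$. We write $\bz'$ and $\bq'$ for the variables of an alternative allocation. We also use the fact that the relation $k\in Q^s(\bv)$ is preserved under limits in $\bv$.

\begin{proof}[Proof of Lemma~\ref{lem.eq}]
The consumer's constraints are linear, so the Kuhn--Tucker conditions \eqref{eq.m} are necessary. Marginal utilities are positive, so $\lambda_i>0$ and the budget binds. Conversely, these conditions give $\nabla U_i\cdot(\by_i-\bx_i)\le\lambda_i\bp\cdot(\by_i-\bx_i)\le0$ for every affordable $\by_i\ge\zero$. By the strict form of \eqref{eq.qc}, $\by_i$ is not better than $\bx_i$. For the last claim, give consumer $i$ the share $\bp\cdot\bx_i/\sum_j\bp\cdot\bx_j>0$ of every good.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.eff}]
Let $Z$ be the set of $\bz'\ge\zero$ with $\one\tr\bz'^s=\bar\omega^s$ for all $s$. For $\bz'\in Z$ put $f_i(\bz')=\sum_s\partial_sU_i(\bq_i)\,[\bB^s(\bz'^s-\bz^s)]_i$. Then
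\[
\sum_i\theta_if_i(\bz')=\sum_s\bigl((\bB^s)\tr\bv^s\bigr)\cdot(\bz'^s-\bz^s),
\]
so \eqref{eq.planner} says exactly that $\sum_i\theta_if_i\le0$ on $Z$. When $\btheta\gg\zero$, this rules out a Pareto improvement, by \eqref{eq.qc}.

Now let $\bx$ be efficient. No $\bz'\in Z$ has $f_i(\bz')>0$ for all $i$, because $\bz+\varepsilon(\bz'-\bz)$ would then be viable and better for everyone when $\varepsilon$ is small. By the minimax theorem, some $\btheta\in\Delta$ has $\sum_i\theta_if_i\le0$ on $Z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.test}]
At an equilibrium, the vectors in \eqref{eq.planner} are $v_i^s=p^s\theta_i\lambda_im_i^s$. Sufficiency follows from Lemma~\ref{lem.eff} with $\theta_i=b_i^t/\lambda_i$.

Conversely, let the equilibrium be efficient, and take $\btheta\in\Delta$ from Lemma~\ref{lem.eff}. As $T^t=\mN$ and $\bmm^t=\one$, the matrix $(\bB^t)\tr$ maps $(\theta_i\lambda_i)_i$ to a positive multiple of $\one$. So $(\theta_i\lambda_i)_i$ is a positive multiple of $\bb^t$. This gives the inclusions and $\bb^t\ge\zero$. If $b_j^t=0$, then $\bd=(\bB^t)^{-1}\be_j$ satisfies $\one\tr\bd=0$. Since $\bz^t\gg\zero$, adding $\varepsilon\bd$ to $\bz^t$ is feasible for small $\varepsilon>0$. It raises $q_j^t$ and changes no other effective consumption, contradicting efficiency.
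\end{proof}

\begin{lemma}\label{lem.form}
For a layer $s$ and a vector $\bb\gg\zero$, consider the property
\begin{equation}\label{eq.form}
\bB^s=c^s\diag(\bb)^{-1}+\ba^s\one\tr\qquad\text{for some }c^s>0\text{ and }\ba^s\ge\zero .
\end{equation}
\begin{enumerate}
\item[(a)] The multiplex is aligned if and only if \eqref{eq.form} holds for all $s$ with a common $\bb$.
\item[(b)] Let $\bB^s$ be invertible. Suppose that $Q^s(\bb)=\mN$, and that $Q^s(\bb-\frac12b_j\be_j)\supseteq\mN\setminus\{j\}$ whenever row $j$ of $\bB^s$ has a positive off-diagonal entry. Then \eqref{eq.form} holds.
\item[(c)] Let $\bB^s$ be invertible. If $Q^s(\bw)\subseteq\argmax_kw_k/b_k$ for all $\bw\gg\zero$, then \eqref{eq.form} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A matrix of the form \eqref{eq.form} has determinant $(1+\ba^s\cdot\bb/c^s)\prod_i(c^s/b_i)>0$ and satisfies $(\bB^s)\tr\bb=(c^s+\ba^s\cdot\bb)\one$. So $\bb^s$ exists and is a positive multiple of $\bb$. In a public-good layer the diagonal entries are one, so $a_i^s=1-c^s/b_i<1$ and the layer is anonymous. Conversely, a comparison layer satisfies \eqref{eq.form} with $\bb=\bb^s$. An anonymous layer satisfies it with $b_i=1/(1-a_i^s)$, which is proportional to $b_i^s$ by what we just showed. If centralities are parallel, rescaling the constants $c^s$ gives a common $\bb$.

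(b) We have $(\bB^s)\tr\bb=\beta\one$ for some $\beta$. The $k$th entry of $(\bB^s)\tr(\bb-\frac12b_j\be_j)$ is $\beta-\frac12b_jB^s_{jk}$. So the off-diagonal entries of row $j$ have a common value $a_j\le B^s_{jj}$. This is also true, with $a_j=0$, of a row with no positive off-diagonal entry. Now $(\bB^s)\tr\bb=\beta\one$ says that $b_k(B^s_{kk}-a_k)$ equals a constant $c\ge0$. If $c=0$, then $\bB^s$ has rank one. Hence $c>0$.

(c) If $k$ maximizes $w_k/b_k$, then $Q^s(\bw+\varepsilon\be_k)=\{k\}$ for all $\varepsilon>0$, and so $k\in Q^s(\bw)$. Thus $Q^s(\bw)=\argmax_kw_k/b_k$, and (b) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.welfare}]
\textbf{Part (i).} By \eqref{eq.form}, $Q^s(\bv)=\argmax_kv_k/b_k$ for all $s$ and all $\bv\ge\zero$. At an equilibrium take $\theta_i=b_i/\lambda_i$. Then $v_k^s/b_k=p^sm_k^s$ is maximal on $T^s$, so the equilibrium is efficient by Lemma~\ref{lem.eff}.

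Next let $\bx$ be efficient. Take $\btheta\in\Delta$ from Lemma~\ref{lem.eff}, and put $p^s=\max_kv_k^s/b_k>0$ and $\bomega_i=\bx_i$. If $\theta_i>0$, then \eqref{eq.m} holds with $\lambda_i=b_i/\theta_i$. If $\theta_i=0$, then $i$ belongs to no $T^s$, and \eqref{eq.m} holds for large $\lambda_i$. So $(\bx,\bp)$ is an equilibrium.

\medskip
For parts (ii) and (iii), we assume that a welfare theorem holds and deduce alignment.

\medskip\noindent
\textbf{The First Welfare Theorem.} Fix layers $s\ne t$. A \emph{test pair} $(\bz^s,\bmm^s)$ is either $(\one,\one)$, or $(\one-\be_j,\one-\frac12\be_j)$ where row $j$ of $\bB^s$ has a positive off-diagonal entry. In both cases $\bq^s=\bB^s\bz^s\gg\zero$. Suppose that each test pair occurs in an efficient equilibrium with $T^t=\mN$. Then Proposition~\ref{prop.test} and Lemma~\ref{lem.form}(b) show that $\bb^t\gg\zero$ and that layer $s$ satisfies \eqref{eq.form} with $\bb=\bb^t$. We construct such equilibria with all prices equal to one. Since everyone buys good $t$, Lemma~\ref{lem.eq} supplies positive endowments.

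In part (ii), the weights $\alpha_i^r$ are given, and we let $t$ be a comparison layer. Set $\lambda_i=\alpha_i^s/(m_i^sq_i^s)$. For each $r\ne s$ put $\nu_i=\alpha_i^r/\lambda_i$. By Brouwer's theorem on the box $\prod_i[0,\nu_i/B^r_{ii}]$, there is a vector $\bz^r$ with
\[
B^r_{ii}z_i^r=\Bigl(\nu_i-\sum_{k\ne i}B^r_{ik}z_k^r\Bigr)^+\qquad\text{for all }i .
\]
Then $q_i^r\ge\nu_i>0$, with equality on $T^r$, which is \eqref{eq.m}. Also $T^t=\mN$, because $\bB^t$ is diagonal. So every $s\ne t$ satisfies \eqref{eq.form} with $\bb=\bb^t$. Layer $t$ does so by definition, and the multiplex is aligned.

In part (iii), we may choose the weights. Set $\bz^r=\bmm^r=\one$ for $r\ne s$, and put $\lambda_i=1/\sum_rm_i^rq_i^r$ and $\alpha_i^r=\lambda_im_i^rq_i^r$. Then \eqref{eq.m} holds. This works for every ordered pair $s\ne t$. Hence all layers are anonymous and all centralities are parallel.

\medskip\noindent
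\textbf{The Second Welfare Theorem.} We first make an observation about a single layer $s$. Given $\bw\gg\zero$ and $i\in Q^s(\bw)$, there are $\bv^s$ and $\bz^s\ge\zero$ with
\begin{equation}\label{eq.complete}
\bv^s\ge\bw,\qquad v_i^s=w_i,\qquad i\in T^s=Q^s(\bv^s),\qquad \bB^s\bz^s\gg\zero .
\end{equation}
Indeed, let $\beta$ be the largest entry of $(\bB^s)\tr\bw$. Let $\bv^s$ maximize $\one\tr\bv$ on the compact set $\{\bv\ge\bw:(\bB^s)\tr\bv\le\beta\one\}$. Constraint $i$ binds already at $\bw$, so it binds at $\bv^s$ and $v_i^s=w_i$. No coordinate $v_j^s$ can be raised, so each $j$ has $B^s_{jk}>0$ for some $k\in Q^s(\bv^s)$. Let $\bz^s$ be the indicator of $Q^s(\bv^s)$.

In part (ii), let $t$ be a comparison layer and let $s\ne t$. Take $\bw\gg\zero$ and $i\in Q^s(\bw)$, apply \eqref{eq.complete}, and put $\theta_j=v_j^sq_j^s/\alpha_j^s>0$. For $r\ne s$, let $\bz^r$ maximize $\sum_j\theta_j\alpha_j^r\ln(\bB^r\bz)_j$ over $\Delta$. The first-order conditions give \eqref{eq.planner}, so the allocation is efficient. By hypothesis it is an equilibrium allocation, and then $v_j^r=p^r\theta_j\lambda_jm_j^r$ for all $r$. In layer $t$ we have $\bmm^t=\one$ and $Q^t(\bv^t)=\mN$, so $\theta_j\lambda_j$ is proportional to $b_j^t$. Therefore $v_j^s/b_j^t$ is proportional to $m_j^s$, and is maximal at $j=i$. It follows that
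\[
w_i/b_i^t=v_i^s/b_i^t\ge v_k^s/b_k^t\ge w_k/b_k^t\qquad\text{for all }k .
\]
Lemma~\ref{lem.form}(c) gives \eqref{eq.form} with $\bb=\bb^t$, and the multiplex is aligned.

In part (iii), take $s\ne t$, vectors $\bw,\bw'\gg\zero$, and consumers $i\in Q^s(\bw)$ and $k\in Q^t(\bw')$. Apply \eqref{eq.complete} to $(\bw,i)$ in layer $s$, to $(\bw',k)$ in layer $t$, and to arbitrary data in the other layers. Put $\theta_j=\sum_rv_j^rq_j^r$ and $\alpha_j^r=v_j^rq_j^r/\theta_j$. Then \eqref{eq.planner} holds, so the allocation is efficient, and by hypothesis it is an equilibrium allocation. Since $m_i^s=m_k^t=1$,
\begin{equation}\label{eq.mono}
\frac{w_i}{w_i'}\ \ge\ \frac{v_i^s}{v_i^t}\ \ge\ \frac{p^s}{p^t}\ \ge\ \frac{v_k^s}{v_k^t}\ \ge\ \frac{w_k}{w_k'} .
\end{equation}
This has the following consequence:
\begin{quote}
$(\ast)$ If $k\in Q^t(\bw')$, $\bw\ge\bw'$ and $w_k=w_k'$, then $Q^s(\bw)$ contains $k$ or some $j$ with $w_j>w_j'$.
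\end{quote}
Indeed, by \eqref{eq.mono} every member of $Q^s(\bw+\varepsilon\be_k)$ is of one of these two kinds, and we let $\varepsilon\to0$. Taking $\bw=\bw'$ in $(\ast)$ shows that all layers have the same map $Q$ on positive vectors.

Choose $\bb\gg\zero$ so that $Q(\bb)$ has as many elements as possible, and suppose that $j\notin Q(\bb)$. Since $B^s_{jj}>B^s_{jk}$ for $k\ne j$, we have $j\in Q(\bb+\tau\be_j)$ for large $\tau$. Let $\tau_0>0$ be the least such $\tau\ge0$. By $(\ast)$, $Q(\bb)\subseteq Q(\bb+\tau\be_j)$ for $0\le\tau<\tau_0$, and hence also for $\tau=\tau_0$. This contradicts the choice of $\bb$. So $Q(\bb)=\mN$. Now \eqref{eq.mono} with $\bw'=\bb$ gives the hypothesis of Lemma~\ref{lem.form}(c) in every layer, and the multiplex is aligned.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.identical}]
(i) Put $\mu_i=1/\lambda_i$ and $\bxi^s=p^s\bx^s/\alpha^s$. Condition \eqref{eq.m} says that every $\bxi^s$ solves
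\begin{equation}\label{eq.lcp}
\bxi\ge\zero,\qquad (\bA\bxi)_i\ge\mu_i\ \text{ for all $i$, with equality if }\xi_i>0 .
\end{equation}
For a P-matrix this linear complementarity problem has a unique solution \citep[Theorem~3.3.7]{CPS}. All goods then have the same buyers. Positive incomes force the equilibrium to be interior, and Proposition~\ref{prop.test} shows that it is efficient if $\bb\gg\zero$.

The allocation $\bx^s=\one$ with prices $p^s=\alpha^s$ is always an interior equilibrium for some positive endowments. If some $b_i\le0$, it is inefficient by Proposition~\ref{prop.test}.

Now suppose that the principal minor on a set $R$ is negative. For large $\tau$, $\det(\bA+\bD)$ is negative at $\bD=\tau\diag(\one_{\mN\setminus R})$ and positive at $\bD=\tau\bI$. So there are a diagonal $\bD\ge\zero$ and a vector $\bd\ne\zero$ with $\bA\bd=-\bD\bd$. Let $F=\{i:(\bA\bd)_i=0\}$. Since $\bA$ is invertible, $F\ne\mN$. Put
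\[
\bxi=\bd^++\one_F,\qquad \bxi'=(-\bd)^++\one_F,\qquad \mu_i=\min\{(\bA\bxi)_i,(\bA\bxi')_i\}.
\]
We have $\bxi-\bxi'=\bd$, and $d_i(\bA\bd)_i<0$ outside $F$. It follows that both vectors solve \eqref{eq.lcp}, that their supports differ and together cover $\mN$, and hence that every $\mu_i>0$. Allocate one good according to $\bxi$ and the others according to $\bxi'$, with $p^s=\alpha^s$. By Lemma~\ref{lem.eq} this is an equilibrium for some positive endowments.

Let $\hat\bx^s=\bx^s/\bar\omega^s$. The attainable allocation $\by^s=\bar\omega^s\sum_r\alpha^r\hat\bx^r$ changes the utility of consumer $i$ by
\[
\ln\sum_r\alpha^r(\bA\hat\bx^r)_i-\sum_r\alpha^r\ln(\bA\hat\bx^r)_i\ \ge\ 0 .
\]
The vectors $\bA\hat\bx^r$ are not all equal, so someone gains strictly. Finally, an invertible symmetric $\bA$ is either positive definite, and then a P-matrix, or has a negative principal minor.

(ii) Deciding whether an integer matrix $\bC_0$ is a P-matrix is coNP-complete \citep{Coxson}. We use the fact that a nonzero integer polynomial has the sign of its leading coefficient at any argument exceeding one plus its largest absolute coefficient. Each polynomial below has the form $\det(\mathbf X+\tau\mathbf Y)$. If $\mathbf X$ and $\mathbf Y$ have order $r$ and entries bounded by $M$, its coefficients are bounded by $r!(2M)^r$. So the large integers $K$ and $L$ below can be chosen in polynomial time.

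Let $\bC=K\bC_0-\bI$. Its principal minors are polynomials in $K$ with constant term $\pm1$, so none vanishes for large $K$. They are all positive if $\bC_0$ is a P-matrix. Conversely, if $\bC$ is a P-matrix, so is $\bC+\bI=K\bC_0$.

Next let $\bE=L\bI+(1+\max_{i,j}|C_{ij}|)\one\one\tr$, and define the matrix with positive entries
\[
\hat\bA=\begin{pmatrix}\bE+\bC&\bE-\bC\\ \bE-\bC&\bE+\bC\end{pmatrix}.
\]
Each index $i$ of $\bC$ has two copies, $i$ and $i'$. Consider a principal submatrix that uses both copies of the indices in $R$ and one copy of those in $R'$. For $i\in R$, pass to the basis vectors $(\be_i\pm\be_{i'})/\sqrt2$. Then $L$ appears only on the diagonal, as $2L$ on the sums and as $L$ on $R'$. The block on the differences is $2\bC_{RR}$. As a polynomial in $L$, the minor therefore has leading coefficient $4^{|R|}\det\bC_{RR}$, where an empty determinant is one. So for large $L$, no principal minor of $\hat\bA$ vanishes, and $\hat\bA$ is a P-matrix if and only if $\bC_0$ is.

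Choose positive diagonal matrices $\bD_2$ and $\bD_1$ so that $\hat\bA\bD_2$ has unit column sums and $\bA=\bD_1\hat\bA\bD_2$ has a unit diagonal. This preserves the signs of principal minors. The matrix $\bA$ defines a public-good layer with centrality vector $\bD_1^{-1}\one\gg\zero$. By (i), the First Welfare Theorem holds for two copies of this layer if and only if $\bC_0$ is a P-matrix.
\end{proof}

From now on $\ell$ indexes goods, and $\bB^\ell$ is the matrix of the layer that carries good $\ell$.

\begin{lemma}\label{lem.cert}
Given an equilibrium and a nonzero $\btheta\ge\zero$, put $\bsigma^\ell=(\bB^\ell)\tr(\btheta\odot\bmm^\ell)$. If $\sigma_i^\ell\ge\gamma\sigma_k^\ell$ for all $\ell$, all $i\in T^\ell$ and all $k\in\mN$, then $\CRU\ge\gamma$.
\end{lemma}

\begin{proof}
Let a viable allocation $\bz'$ make nobody worse off and use at most $\gamma'\bar\omega^\ell$ of each good. Multiply \eqref{eq.qc} by $\theta_i/\lambda_i$ and sum over $i$. With $W=\sum_\ell p^\ell\bar\omega^\ell\max_k\sigma_k^\ell>0$, we get
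\[
\gamma'W\ \ge\ \sum_\ell p^\ell\bsigma^\ell\cdot\bz'^\ell\ \ge\ \sum_\ell p^\ell\bsigma^\ell\cdot\bz^\ell\ \ge\ \gamma W .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.guarantee}]
(i) Let $\btheta$ solve \eqref{eq.LP} at $\gamma=\Gamma$. For $i\in T^\ell$ we have $m_i^\ell=1$, while $m_j^\ell\in(0,1]$ for all $j$. So for $k\ne i$,
\begin{align*}
\sigma_i^\ell-\Gamma\sigma_k^\ell&=\sum_j\theta_jm_j^\ell(B^\ell_{ji}-\Gamma B^\ell_{jk})\\
&\ge\theta_i(B^\ell_{ii}-\Gamma B^\ell_{ik})-\sum_{j\ne i}\theta_j(\Gamma B^\ell_{jk}-B^\ell_{ji})^+\ \ge\ 0 .
\end{align*}
The case $k=i$ is trivial. Apply Lemma~\ref{lem.cert}.

(ii) For a triple $\ell=(s,i,k)$ with $i\ne k$, define
\[
V^\ell=\{i\}\cup\{j:\gamma B^s_{jk}\ge B^s_{ji}\},\qquad
\mathbf f^\ell=\one_{V^\ell}\odot\bB^s(\gamma\be_k-\be_i).
\]
The corresponding inequality in \eqref{eq.LP} reads $\btheta\cdot\mathbf f^\ell\le0$. Since $\gamma>\Gamma$, no $\btheta\in\Delta$ satisfies all these inequalities. By the minimax theorem, there are $w_\ell\ge0$ with $\sum_\ell w_\ell\mathbf f^\ell\gg\zero$. By Carath\'eodory's theorem for cones, we may assume that at most $n$ of the $w_\ell$ are positive.

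For each $\ell=(s,i,k)$ with $w_\ell>0$, create a good on layer $s$. For small $\varepsilon>0$ put
\[
\bz^\ell=w_\ell\be_i+\varepsilon\one_{V^\ell},\qquad
\bz'^\ell=\gamma w_\ell\be_k+\frac{\gamma\varepsilon|V^\ell|}{n}\one,\qquad
\bmm^\ell=\one_{V^\ell}+\varepsilon\one_{\mN\setminus V^\ell},
\]
and let $U_j=\sum_\ell m_j^\ell q_j^\ell$. The allocation $\bz$ is viable, because $j\notin V^\ell$ implies $B^s_{ji}>0$. Condition \eqref{eq.m} holds with all prices and multipliers equal to one. Everyone belongs to $V^\ell$ for one of the goods, since $\sum_\ell w_\ell\mathbf f^\ell\gg\zero$. So $\bz$ is an equilibrium allocation for some positive endowments.

The allocation $\bz'$ is viable and uses the fraction $\gamma$ of every good. As $\varepsilon\to0$, the vector of utility gains from $\bz$ to $\bz'$ tends to $\sum_\ell w_\ell\mathbf f^\ell\gg\zero$. Hence $\CRU\le\gamma$ for small $\varepsilon$.

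If there is no public-good layer, every $\bB^s$ is diagonal, so $V^\ell=\mN$ and $\bmm^\ell=\one$. Goods on the same layer can then be merged by adding their quantities, with no change in utilities. On each unused layer add a good with $\bmm=\one$, $\bz=\varepsilon\one$ and $\bz'=\gamma\varepsilon\one$. This does not change the limit.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) The hypothesis gives $B^s_{kk}>B^s_{ki}$ for $i\ne k$. So at $\gamma=1$, \eqref{eq.LP} reads
\[
\theta_i(B^s_{ii}-B^s_{ik})\ge\theta_k(B^s_{kk}-B^s_{ki})+\sum_{j\ne i,k}\theta_j(B^s_{jk}-B^s_{ji})^+ .
\]
Under \eqref{eq.form} this holds with $\btheta$ proportional to $\bb$. Conversely, a solution has $\btheta\gg\zero$, since $\theta_k>0$ forces $\theta_i>0$. Adding the inequalities for $(i,k)$ and $(k,i)$ gives $\sum_{j\ne i,k}\theta_j|B^s_{jk}-B^s_{ji}|\le0$. So each row $j$ has a constant value $a_j^s$ off the diagonal. The inequalities then say that $\theta_i(B^s_{ii}-a_i^s)>0$ does not depend on $i$. This is \eqref{eq.form} with $\bb=\btheta$.

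(ii) In a comparison layer, \eqref{eq.LP} reads $\theta_i/b_i^s\ge\gamma\theta_k/b_k^s$. For $\gamma>0$, these inequalities say that $\btheta\gg\zero$ and $d_H(\btheta,\bb^s)\le-\ln\gamma$. With two layers, the triangle inequality bounds the radius below by $\frac12d_H(\bb^1,\bb^2)$, and $\theta_i=\sqrt{b_i^1b_i^2}$ attains this value.

(iii) Take $\btheta$ uniform. In a public-good layer, \eqref{eq.LP} follows from $\gamma\sum_jB^s_{jk}\le1$, and so holds for $\gamma\le1/(1+\kappa^s)$. In a comparison layer with $\kappa^s<1$, the equation $\bb^s=\one+|\phi^s|(\bG^s)\tr\bb^s$ gives $1\le b_i^s\le1/(1-\kappa^s)$. So \eqref{eq.LP} holds for $\gamma\le1-\kappa^s$. If a comparison layer has $\kappa^s\ge1$, there is nothing to prove.

(iv) By (iii), $\Gamma\ge1/(1+\phi d)$. Let $\btheta$ solve \eqref{eq.LP} at $\Gamma$. The private layer forces $\btheta\gg\zero$. Choose $i$ with $\theta_i$ minimal, and $k$ at distance at least three from $i$. Then \eqref{eq.LP} gives $\theta_i\ge\Gamma(\theta_k+\phi\sum_jg_{jk}\theta_j)\ge\Gamma(1+\phi d)\theta_i$.
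\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.hard}]
Take a graph with $r$ vertices and independence number $\iota$, and let $L=r+2$. Replace each vertex by $L$ mutually nonadjacent copies, and join all copies of adjacent vertices. Add a hub adjacent to everyone. The new graph has $n=Lr+1$ vertices and independence number $K=L\iota$. Let good 1 be private, and place good 2 on this graph with intensity one. We claim that
\[
\frac1{K+r+1}\le\Gamma_1\le\frac1K .
\]
It follows that, for a positive integer $k$, we have $\iota\ge k$ if and only if $\Gamma_1\le1/(Lk)$. Deciding whether $\iota\ge k$ is NP-complete \citep{Karp}.

For the lower bound, take any equilibrium. Let $J$ be a maximal independent subset of $T^2$, and let $\gamma=1/(K+r+1)$. Put $\theta_j=1$ on $J$ and $\theta_j=\gamma$ elsewhere. The hypothesis of Lemma~\ref{lem.cert} holds for good 1, where $\bsigma^1=\btheta$. Each $i\in T^2$ belongs to $J$ or has a neighbor in $J$, so $\sigma_i^2\ge1$. Since $\gamma\le1/L$, every entry of $\bsigma^2$ is at most $\sum_j\theta_j\le K+\gamma n\le K+r+1$. So the hypothesis holds for good 2 as well.

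For the upper bound, let $J$ be an independent set of size $K$. Fix $\gamma\in(1/K,1)$ and put $\delta=\gamma K-1$. Members of $J$ have utility $q^1+q^2$ and consume $(\delta/2,1)$. The others have utility $q^1+\varepsilon q^2$ and consume $(\varepsilon,0)$. Everyone outside $J$ has a neighbor in $J$, so the allocation is viable. It is an equilibrium allocation at unit prices. Now give $\gamma K$ units of good 2 to the hub, and divide the fraction $\gamma$ of good 1 equally. Utility in $J$ rises from $1+\delta/2$ to more than $1+\delta$. Outside $J$ it moves from at most $\varepsilon(1+K)$ to at least $\gamma K\delta/(2n)$. So $\CRU\le\gamma$ for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.cd}]
\textbf{The bounds.} In case (i), let $h=1/(1-\kappa)$ and $\btheta=\one$. In case (ii), let $h=1/\Gamma$ and take a minimizing $\btheta$ from Corollary~\ref{cor}(ii). For each good we first find $\hat\bb^\ell\gg\zero$ such that $d_H(\hat\bb^\ell,\btheta)\le\ln h$ and
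\begin{equation}\label{eq.dual}
(\bB^\ell)\tr(\hat\bb^\ell\odot\bmm^\ell)\le\one,\qquad\text{with equality on }T^\ell .
\end{equation}
On a comparison layer $s$ take $\hat\bb^\ell=\bb^s$. The distance bound was shown in the proof of Corollary~\ref{cor}. A public-good layer $s$ occurs only in case (i). There, let $\hat\bb^\ell$ solve
\[
\hat b_k^\ell=1-\phi^s\sum_jg^s_{jk}m_j^\ell\,\hat b_j^\ell\qquad\text{for all }k .
\]
The right side maps $[1-\kappa,1]^n$ continuously into itself, so there is a solution in this box. The $k$th entry on the left of \eqref{eq.dual} is then $1-(1-m_k^\ell)\hat b_k^\ell$, as required.

Let a viable allocation $\by$ make nobody worse off and use at most the fraction $\gamma$ of each good. Fix $\ell$ and put
\[
\nu_i^\ell=\theta_i\alpha_i^\ell/\lambda_i=p^\ell\theta_im_i^\ell q_i^\ell,\qquad
\beta_i=\hat b_i^\ell/\theta_i,\qquad r_i=q_i'^\ell/q_i^\ell .
\]
By \eqref{eq.dual}, $\sum_i\nu_i^\ell\beta_i=p^\ell\bar\omega^\ell$ and $\sum_i\nu_i^\ell\beta_ir_i\le\gamma p^\ell\bar\omega^\ell$. Write $\mathbb E$ for the average over $i$ with weights proportional to $\nu_i^\ell$. Jensen's inequality gives
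\[
\mathbb E\ln r\ \le\ \ln\mathbb E(\beta r)-\mathbb E\ln\beta\ \le\ \ln\gamma+\ln\mathbb E\beta-\mathbb E\ln\beta\ \le\ \ln\gamma+\ln\Sp(h).
\]
The last step is Specht's inequality. To verify it, rescale so that $\beta_i=1-\tau_i+\tau_ih$ with $\tau_i\in[0,1]$. Then use $\ln\beta_i\ge\tau_i\ln h$ and the definition of $\Sp(h)$ at the average of the $\tau_i$. Summing over goods,
\[
0\ \le\ \sum_i\frac{\theta_i}{\lambda_i}\bigl(u_i(\by)-u_i(\bx)\bigr)\ \le\ \Bigl(\sum_{i,\ell}\nu_i^\ell\Bigr)\ln\bigl(\gamma\Sp(h)\bigr).
\]
Hence $\gamma\ge1/\Sp(h)$. The expansion in $\kappa$ follows from
\[
\ln(1-\tau+\tau h)-\tau\ln h=\tfrac12\tau(1-\tau)(\ln h)^2+O\bigl((\ln h)^3\bigr),
\]
which holds uniformly in $\tau\in[0,1]$.

\medskip\noindent
\textbf{Optimality.} Fix $\kappa\in(0,1)$ and integers $2\le k\le n$, and put $h=1/(1-\kappa)$ and $\tau=k/n$. Take $n$ goods with common weights $1/n$. In layer $s$, let $\phi^s=-\kappa$, and let consumers $s+1,\dots,s+k$ (modulo $n$) form a directed cycle with unit weights. The other consumers are isolated in that layer.

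Give $h$ units of good $s$ to each member of its cycle and one unit to everyone else. All effective consumptions equal one, so this is a no-trade equilibrium at unit prices, and all utilities are zero. Now give everyone $h^\tau$ units of every good. Each consumer lies on $k$ of the $n$ cycles, so her utility is $\tau\ln h^{\tau-1}+(1-\tau)\ln h^\tau=0$. Thus $\CRU\le h^\tau/(1-\tau+\tau h)$. The fractions $k/n$ are dense in $[0,1]$, so this comes arbitrarily close to $1/\Sp(h)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Arrow and Dasgupta(2009)]{AD}
Arrow, K.~J. and Dasgupta, P.~S. (2009). Conspicuous consumption, inconspicuous leisure. \emph{Economic Journal}, 119:F497--F516.

\bibitem[Bil\`o(2018)]{Bilo}
Bil\`o, V. (2018). A unifying tool for bounding the quality of non-cooperative solutions in weighted congestion games. \emph{Theory of Computing Systems}, 62:1288--1317.

\bibitem[Bramoull\'e and Kranton(2007)]{BK}
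Bramoull\'e, Y. and Kranton, R. (2007). Public goods in networks. \emph{Journal of Economic Theory}, 135:478--494.

\bibitem[Bramoull\'e et~al.(2014)]{BKD}
Bramoull\'e, Y., Kranton, R., and D'Amours, M. (2014). Strategic interaction and networks. \emph{American Economic Review}, 104:898--930.

\bibitem[Chen and Teng(2010)]{CT}
Chen, X. and Teng, S.-H. (2010). A complexity view of markets with social influence. arXiv:1009.0309.

\bibitem[Cottle et~al.(1992)]{CPS}
Cottle, R.~W., Pang, J.-S., and Stone, R.~E. (1992). \emph{The Linear Complementarity Problem}. Academic Press.

\bibitem[Coxson(1994)]{Coxson}
Coxson, G.~E. (1994). The P-matrix problem is co-NP-complete. \emph{Mathematical Programming}, 64:173--178.

\bibitem[Debreu(1951)]{Debreu}
Debreu, G. (1951). The coefficient of resource utilization. \emph{Econometrica}, 19:273--292.

\bibitem[Dufwenberg et~al.(2011)]{DHKRS}
Dufwenberg, M., Heidhues, P., Kirchsteiger, G., Riedel, F., and Sobel, J. (2011). Other-regarding preferences in general equilibrium. \emph{Review of Economic Studies}, 78:613--639.

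\bibitem[Ghiglino and Goyal(2010)]{GG}
Ghiglino, C. and Goyal, S. (2010). Keeping up with the neighbors: Social interaction in a market economy. \emph{Journal of the European Economic Association}, 8:90--119.

\bibitem[Johari and Tsitsiklis(2004)]{JT}
Johari, R. and Tsitsiklis, J.~N. (2004). Efficiency loss in a network resource allocation game. \emph{Mathematics of Operations Research}, 29:407--435.

\bibitem[Karp(1972)]{Karp}
Karp, R.~M. (1972). Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, pages 85--103. Plenum.

\bibitem[Li et~al.(2026)]{LZZ}
Li, C., Zenou, Y., and Zhou, J. (2026). When do markets work? Multiplex networks and efficiency. arXiv:2605.21117, version dated October 1, 2026.

\bibitem[Nadav and Roughgarden(2010)]{NR}
Nadav, U. and Roughgarden, T. (2010). The limits of smoothness: A primal-dual framework for price of anarchy bounds. In \emph{Internet and Network Economics (WINE 2010)}, pages 319--326. Springer.

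\bibitem[Naghizadeh and Liu(2016)]{NL}
Naghizadeh, P. and Liu, M. (2016). Provision of public goods on networks: On existence, uniqueness, and centralities. arXiv:1604.08910.

\bibitem[Parks(1991)]{Parks}
Parks, R.~P. (1991). Pareto irrelevant externalities. \emph{Journal of Economic Theory}, 54:165--179.

\bibitem[Roughgarden(2015)]{Roughgarden}
Roughgarden, T. (2015). Intrinsic robustness of the price of anarchy. \emph{Journal of the ACM}, 62(5), Article 32.

\bibitem[Specht(1960)]{Specht}
Specht, W. (1960). Zur Theorie der elementaren Mittel. \emph{Mathematische Zeitschrift}, 74:91--98.

\end{thebibliography}

\end{document}
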